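\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\JJ}{\mathbb J}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{\bf Chaotic transfers of energy for all times\\ in the cubic Wave and Beam equations}
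\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct arbitrarily small smooth solutions of the cubic Wave and Beam equations on $\T^2$ whose Fourier modes exchange energy chaotically for all $t\in\R$. They fill a compact invariant set of positive topological entropy. No forcing, damping or external parameter is used. For these equations chaotic exchanges were known on finite time intervals, by work of Giuliani, Guardia, Martin and Pasquali. We start from a transverse homoclinic orbit of a Birkhoff normal form and remove the error terms by an iteration which alternates the pigeonhole principle with a Newton correction.
\end{abstract}

\tableofcontents

\section{Introduction}

On a compact manifold a nonlinear wave cannot disperse, and resonances keep moving its energy from one Fourier mode to another. Such motions are usually found first in a finite dimensional model and then carried over to the PDE for a finite time. Whether they really last forever is a harder question.

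For two types of motion there are positive answers. The periodic beatings of \cite{GT} were turned into invariant tori by KAM theory in \cite{HP}. The finite energy cascades of \cite{CKSTT} have recently been followed by infinite ones \cite{Ch}.

A third type was discovered by Giuliani, Guardia, Martin and Pasquali \cite{GGMP}. They found a Smale horseshoe in the normal form of the cubic Wave, Beam and Hartree equations on $\T^2$. It gives solutions of size $\delta$ which exchange energy at randomly chosen times during an interval of length $O(\delta^{-2})$. The number of exchanges is fixed before $\delta$ is chosen. Baldi, Giuliani, Guardia and Haus \cite{BGGH} obtained a related result for the Kirchhoff equation, with $O(|\log\delta|)$ exchanges. As pointed out in \cite{GGMP}, the horseshoe has infinitely many elliptic normal directions, so hyperbolic theory does not make it persist. Accordingly, symbolic dynamics for all times has mostly been proved for dissipative PDEs \cite{HM,BC,WZ}.

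Can a single solution of the Wave equation perform infinitely many chaotic exchanges? We show that it can, and that the same holds for the Beam equation.

\subsection{Main results}

Consider
\begin{equation}\label{PDE}
u_{tt}+(-\Delta)^\kappa u+u^3=0,\qquad x\in\T^2,
\end{equation}
where $\kappa=1$ (Wave) or $\kappa=2$ (Beam). Let $q$ be an even solution of $\ddot q+q^3=0$ with minimal period $2\pi$. Then $\delta q(\delta t)$ solves \eqref{PDE}. For small $\delta$ and $n\ne0$, the equation linearized at this solution has Floquet solutions $\Phi_n(t)e^{inx_1}$, normalized so that $|\Phi_n|^2=\frac12\delta^3|n|^{-\kappa}(1+O(\delta))$; see Section \ref{sec:triads}. We use the modes $\Lambda=\{\pm1,\pm2\}$. They form two resonant triads, $(1,1,-2)$ and $(-1,-1,2)$, which trade energy with the zero mode.

\begin{teor}\label{main}
Fix $\kappa\in\{1,2\}$, an integer $b\ge2$, $s\geq0$ and $\eta>0$. There is $C>0$ such that for every small $\mu>0$ there exist $\delta\in(C^{-1},\eta)$, a time $\mathtt T\asymp\mu^{-1}$, an integer $M\asymp\log^2\mu$, a closed shift invariant set $\Sigma\subset\{1,\dots,b\}^\Z$ with
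\[
h_{\rm top}(\Sigma)\ge\log b-\mu^{1/3},
\]
and a compact set $\mathcal X\subset C^\infty(\T^2)\times C^\infty(\T^2)$ with the following properties.
\begin{itemize}
\item[(i)] The time $M\mathtt T$ map of \eqref{PDE} sends $\mathcal X$ onto itself. It is semiconjugate to the shift by a continuous surjection $\mathcal X\to\Sigma$. In particular, its topological entropy is positive.
\item[(ii)] Let $u$ be the solution whose datum lies in $\mathcal X$ and has image $\omega\in\Sigma$. For all $t\in\R$ one has $\|u\|_{H^s}+\|u_t\|_{H^s}\le\eta$ and
\[
u(t,x)=u_0(t)+\mu\sum_{n\in\Lambda}\big(a_n(t)\Phi_n(t)e^{inx_1}+{\rm c.c.}\big)+\mathcal R(t,x),
\]
with $|u_0-\delta q(\delta t)|\le C\mu$ and $\|\mathcal R\|_{H^s}\le C\mu^2$. The analogous expansion holds for $u_t$, with the same $a_n$ and with $\dot\Phi_n$ in place of $\Phi_n$. The quantities $|a_{\mp1}|^2-2|a_{\pm2}|^2$ are constant, and:
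\begin{itemize}
\item[$\bullet$] \textbf{First triad (periodic transfer).} $\big||a_{-2}(t)|^2-Q(t/\mathtt T)\big|\le\eta$ for all $t\in\R$.
\item[$\bullet$] \textbf{Second triad (chaotic transfer).} For every $k\in\Z$ and $kM\mathtt T\le t\le(k+1)M\mathtt T$,
\[
\Big||a_2(t)|^2-\tanh^2\frac{\tau_0(t-t_k)}{\mathtt T}\Big|\le\eta,\qquad
t_k=\Big(kM+\frac{M-b-1}2+\omega_k\Big)\mathtt T .
\]
\end{itemize}
The constant $\tau_0>0$ and the nonconstant $1$-periodic function $Q$ are universal.
\end{itemize}
\end{teor}

Thus the mode $2$ is emptied and refilled infinitely many times, in the past and in the future, with waiting times $t_{k+1}-t_k=(M+\omega_{k+1}-\omega_k)\mathtt T$. A positive proportion of the times $t_k$ can be prescribed at will.

\begin{cor}\label{free}
For small $\mu$ there is a set $\mathcal I\subset\Z$ of density at least $1/(2b)$ such that every sequence in $\{1,\dots,b\}^{\mathcal I}$ is the restriction of some $\omega\in\Sigma$.
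\end{cor}

\paragraph{Comments on Theorem \ref{main}}
\begin{itemize}
\item \textbf{Comparison with \cite{GGMP}.} The behavior is that of \cite[Theorem 1.3]{GGMP}: one resonant tuple beats periodically and the other at random multiples of the period. Here the time interval is $\R$, and the symbolic dynamics belongs to the PDE and not only to its normal form. The solutions depend on $x_1$ only, so the result holds on $\T^d$ for every $d\ge1$.
\item \textbf{What is not proved.} We do not show that the horseshoe of \cite{GGMP} itself persists. Our resonances are different. The four modes carry almost all of $\nabla u$, but only a small part of the total energy, whereas in \cite{GGMP} the resonant tuples carry almost all the energy. We realize a subshift of almost full entropy, not the full shift. The Hartree equation is not treated.
\end{itemize}

\section{Heuristics and description of the paper}

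\paragraph{Step 1: the resonant model.} We tune the amplitude $\delta$ so that the two triads resonate with a high harmonic of $q$. A weak Birkhoff normal form gives a manifold of dimension ten which is invariant up to high order (Section \ref{sec:NF}). On it the triads are weakly coupled, and Melnikov theory gives a transverse homoclinic orbit (Section \ref{sec:model}). This step follows the strategy of \cite{GGMP,BGGH}. Dynamics near space independent solutions was studied, for Klein--Gordon equations, in \cite{GJT}.

\paragraph{Step 2: the iteration.} Every homoclinic excursion excites the other modes, and these errors could accumulate. However, there are $e^{cT}$ approximate orbits of length $T$, and recording their endpoints and linearizations very accurately takes far fewer than $T$ bits. Hence many of them have almost the same data and can be concatenated freely. We correct the concatenations and repeat with a larger $T$ (Section \ref{sec:step}). The losses of entropy are summable.

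Two difficulties must be overcome, with the tools of Section \ref{sec:lin}. First, the corrections must stay at frequencies much smaller than $T$, although the gaps between the frequencies of the Wave equation do not grow. For this we build barriers in frequency, and make them common to many orbits by the pigeonhole principle. Second, there are small divisors. Most of them are avoided by moving $\delta$. At most eight Floquet exponents may fail to move with $\delta$, and these are avoided by concatenating a suitable prime number of orbits.

Selecting orbit segments with nearby endpoints goes back to Katok \cite{Ka}, and hierarchies of words with little loss of entropy to Grillenberger \cite{Gr}. Newton schemes with variation of eigenvalues come from \cite{CW,Bo}. The barriers are almost invariant subspaces, in the spirit of \cite{Ne}.

\paragraph{Step 3: the limit.} Exact solutions are obtained by compactness in Section \ref{sec:proof}.

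\paragraph{Order of the constants.} The proof produces an absolute integer $a$. We put $A=100(a+4)$, take an integer $B$ large in terms of $A$ and $s$, and put $r=10AB$. Then we choose a large integer $\ell$ coprime to $6$, and finally a small $\mu$. Constants in estimates as $\mu\to0$ may depend on all the earlier choices. A constant $C$ in an exponent, as in $e^{C\ell}$, $\mu^{-C}$ or $T^C$, is always absolute.

\section{Weak Birkhoff normal form}\label{sec:NF}

\subsection{Hamiltonian formalism}

If $u$ solves
\begin{equation}\label{eq}
u_{tt}+\la^2|D|^{2\kappa}u+u^3=0,\qquad x\in\T,
\end{equation}
then $\delta u(\delta t,x_1)$, with $\delta=1/\la$, solves \eqref{PDE}. Let $\mathsf D$ be the Fourier multiplier $\max(1,|j|)^\kappa$ and put $y=(\mathsf D^{1/2}u,\mathsf D^{-1/2}u_t)\in E=L^2(\T;\R^2)$, with normalized measure. Then \eqref{eq} reads
\[
\dot y=\FF(y)=\JJ\nabla H(y),\qquad \JJ=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
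H=\int\frac{u_t^2}2+\frac{\la^2(|D|^\kappa u)^2}2+\frac{u^4}4 .
\]
The Hessian of $H$ is
\begin{equation}\label{hess}
S={\rm diag}\big(\mathsf D^{-1/2}(\la^2|D|^{2\kappa}+3u^2)\mathsf D^{-1/2},\ \mathsf D\big).
\end{equation}
We denote by $E_N$ the trigonometric polynomials of degree at most $N$ and by $\Pi_N$ the projection on $E_N$. The equation is reversible for the involution $R(y_1,y_2)(x)=(y_1(-x),-y_2(-x))$. A path is \emph{symmetric} if $y(-t)=Ry(t)$.

\subsection{The resonant triads}\label{sec:triads}

The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lame}
(i) For large $\xi$, the equation $\ddot\phi+(\xi^2+3q^2)\phi=0$ has a solution $\phi=e^{if(\xi)t}p(t)$, analytic in $\xi$, such that $p$ is $\pi$-periodic, $\phi(-t)=\overline{\phi(t)}$ and $\im(\bar\phi\dot\phi)=\frac12$. For some $\mathsf c>0$,
\[
f=\xi+\mathsf c\,\xi^{-1}+O(\xi^{-3}),\qquad f'=1+O(\xi^{-2}),\qquad p=(2\xi)^{-1/2}(1+O(\xi^{-1}))\ \text{ on }|\im t|\le1 .
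\]
(ii) Write $\phi_j,f_j,p_j$ for these objects at $\xi=\la|j|^\kappa$. For large odd $\ell$, let $\la_*$ be the zero of $\Delta(\la)=2f_1+f_2-\ell$. At $\la_*$, the number $g=\frac6\pi\int_0^\pi q\phi_1^2\phi_2\,dt$ is real and $e^{-C\ell}\le|g|\le1$.
\end{lem}

Since \eqref{PDE} is odd in $u$, we may choose the sign of $q$ so that $g>0$. The functions in Theorem \ref{main} are $\Phi_n(t)=\delta\phi_n(\delta t)$.

To a sum $F=\sum_i\pm f_{j_i}(\la_*)$ we associate $F^+=\sum_i\pm|j_i|^\kappa$ and $F^-=\sum_i\pm|j_i|^{-\kappa}$, with the same signs. Put $n^\pm=2+2^{\pm\kappa}$.

\begin{lem}\label{nonres}
Fix $k$. Suppose that $F$ has at most $k$ terms, that $|F^+|\le k$, and that $(F^+,F^-)$ is at distance at least $1/k$ from $\Z(n^+,n^-)$. Then $\dist(F,\Z)\ge c(k)/\ell$ for all large $\ell$ coprime to $6$.
\end{lem}

\begin{proof}
The expansion of $f$ and the equation $\Delta(\la_*)=0$ give
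\[
F=\frac{F^+\ell}{n^+}+\frac{\mathsf c}{\la_*}\Big(F^--\frac{F^+n^-}{n^+}\Big)+O(\ell^{-3}).
\]
If $n^+\in\{4,6\}$ does not divide $F^+$, the first term is at distance at least $1/6$ from $\Z$. Otherwise it is an integer, and the parenthesis has modulus at least $1/k$.
\end{proof}

\subsection{An almost invariant manifold}

We use variables $(\theta,I)\in\T\times\R$ and $z=(z_j)_{j\in\Lambda}$, with Hamilton's equations $\dot\theta=\partial_I\NN$, $\dot I=-\partial_\theta\NN$, $\dot z=i\partial_{\bar z}\NN$. We give weight $1$ to $z,\bar z$ and weight $2$ to $I$.

\begin{prop}\label{NF}
Let $N_0=2r$. For large $\ell$ there is an embedding $\Psi(\theta,I,z)$ into $E_{N_0}$, real analytic in all variables and in $\la$ near $I=z=0$, $\la=\la_*$, with the following properties.
\begin{itemize}
\item[(i)] $\Psi(-\theta,I,\bar z)=R\Psi(\theta,I,z)$ and $\Pi_2^\perp\Psi=O(|z|^2)$. The map $\Pi_2\Psi$ is a local diffeomorphism, and
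\[
(u,u_t)=(q,\dot q)(\theta)+\sum_{j\in\Lambda}\big(z_je^{-if_j\theta}(\phi_j,\dot\phi_j)(\theta)e^{ijx}+{\rm c.c.}\big)+O(|z|^2+|I|).
\]
\item[(ii)] $\FF\circ\Psi-D\Psi\,X_\NN$ has weight at least $r$, where
\[
\NN=I+\sum_{j\in\Lambda}f_j|z_j|^2+g(\la)\re(\mathsf m_++\mathsf m_-)+\NN_4+\NN_{\ge5},\qquad \mathsf m_\pm=z_{\mp1}^2z_{\pm2}e^{-i\ell\theta},
\]
is a reversible polynomial in $I,|z_j|^2,\mathsf m_\pm,\bar{\mathsf m}_\pm$, and $g(\la_*)=g$.
\item[(iii)] $\NN_4$ is a quadratic form in $I$ and the $|z_j|^2$. At $\la_*$ its coefficients are bounded uniformly in $\ell$. The coefficient of $I^2$ is an absolute constant $\gamma/2>0$.
\end{itemize}
\end{prop}

\begin{proof}
Restrict $H$ to $E_{N_0}$ and write $u=u_0+v$, where $u_0$ is the mean. Let $(\theta,\tilde I)$ be angle-action variables of $\ddot u_0+u_0^3=0$, with $u_0=q(\theta)$ at $\tilde I=0$. Up to a constant, the energy of this oscillator is $\tilde I+\frac\gamma2\tilde I^2+\cdots$. We have $\gamma>0$, since the frequency is proportional to the amplitude.

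Express $(v,v_t)$ by the sum in (i), extended to $0<|j|\le N_0$. This linear change is symplectic for each $\theta$. It becomes symplectic in all variables if we put
\[
\tilde I=I+\sum f_j|z_j|^2-\frac12\int\big(v_t^2+\la^2(|D|^\kappa v)^2+3q(\theta)^2v^2\big).
\]
By Lemma \ref{lame}, the coefficients of $\tilde I-I$ are bounded uniformly in $\ell$. The terms of $H$ of weights $2,3,4$ are
\[
H_2=I+\sum f_j|z_j|^2,\qquad H_3=q(\theta)\int v^3,\qquad H_4=\frac\gamma2\tilde I^2+3\gamma q(\theta)^2\tilde I\int v^2+\frac14\int v^4 .
\]

Consider the monomials $e^{ih\theta}I^kz^\alpha\bar z^\beta$ of weight at most $r+2$. Their divisors are $h+F$, where $F=\sum\nu_jf_j$ and $\nu=\alpha-\beta$. If exactly one factor has $|j|\ge3$, then $2^\kappa F^-\notin\Z$, so the divisor is nonzero by Lemma \ref{nonres}. If no factor has $|j|\ge3$, the divisor can vanish only if $\nu_1+\nu_{-1}=2(\nu_2+\nu_{-2})$. Together with conservation of momentum, $\sum j\nu_j=0$, this gives $\nu_{\mp1}=2\nu_{\pm2}$. The resonant monomials of this type are therefore products of $I,|z_j|^2,\mathsf m_\pm,\bar{\mathsf m}_\pm$.

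Finitely many Lie transforms remove, weight by weight, the nonresonant monomials of these two types. They commute with $R$ and with translations in $x$. Let $\Psi$ be the restriction of the total change of variables to $\{z_j=0,\ |j|\ge3\}$. By translation invariance, the $j$-th Fourier coefficients of $\Psi$ and $\FF\circ\Psi$ have degree at least $|j|/2$ in $z,\bar z$. This proves (i). It also shows that the truncation to $E_{N_0}$ produces an error of weight at least $r$, which proves (ii).

Finally, $H_3$ has coefficients $O(\ell^{-3/2})$ in the strip $|\im\theta|\le1$, and the divisors used at weight $3$ are at least $c/\ell$. Hence $H_3$ contributes to $\NN_4$ only terms independent of $I$, with coefficients $O(\ell^{-2})$. This gives (iii).
\end{proof}

\section{Dynamics of the resonant model}\label{sec:model}

\subsection{Symplectic reduction and transverse homoclinic orbits}

Replace $\la$ by the parameter $\nu$ defined by $\Delta(\la)=g\mu\nu$, and put
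\[
z_{\mp1}=\mu\sqrt{J_\pm+2|\zeta_\pm|^2}\,e^{i\varphi_\pm},\qquad z_{\pm2}=\mu\zeta_\pm e^{i(\ell\theta-2\varphi_\pm)},\qquad I=\mu^2(J_0-\ell|\zeta_+|^2-\ell|\zeta_-|^2).
\]
This change is symplectic up to the factor $\mu^2$. The new Hamiltonian is $J_0+f_1(J_++J_-)+g\mu\mathcal K$, where $\mathcal K$ does not depend on $\theta,\varphi_\pm$ and is analytic up to $\mu=0$. It has the form
\begin{equation}\label{K}
\begin{gathered}
\mathcal K=\mathsf h(\zeta_+,J_+)+\mathsf h(\zeta_-,J_-)+\frac\mu g\big(\beta|\zeta_+|^2|\zeta_-|^2+\mathsf k_+(\zeta_+)+\mathsf k_-(\zeta_-)\big)+O(\mu^2),\\
\mathsf h(\zeta,J)=\nu|\zeta|^2+(J+2|\zeta|^2)\re\zeta .
\end{gathered}
\end{equation}
The functions $\mathsf k_\pm$ also depend on $\nu$ and on the first integrals $J_0,J_\pm$. By Proposition \ref{NF}(iii), $\beta=\gamma\ell^2+O(\ell)\ne0$. We study $\mathcal K$ in the slow time $\tau=g\mu t$, starting from $\mu=0$, $\nu=4$.

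\paragraph{The saddle.} Take $J_+=2$. Then $\zeta_+=-1$ is a saddle with exponents $\pm2$. It has the symmetric homoclinic orbit
\[
\zeta_+=\frac{-2\mathsf t^2+i\mathsf t(1-\mathsf t^2)}{1+\mathsf t^2},\qquad \mathsf t=\tanh\tau,\qquad |\zeta_+|^2=\tanh^2\tau .
\]
For $J_+$ near $2$, the saddle is a real root of $6\zeta^2+8\zeta+J_+=0$. Thus the frequency $\partial_J\mathsf h=\re\zeta$ at the saddle has derivative $1/4$ with respect to $J_+$.

\paragraph{The periodic orbit.} Put $\zeta_-=\varrho\sqrt Ke^{i\psi}$ and $J_-=\varrho^2J$. The Hamiltonian of the first triad becomes $4K+\varrho(J+2K)\sqrt K\cos\psi$. In terms of its action $J_c$ it equals
\[
4J_c-\frac{\varrho^2}{16}(J^2+8JJ_c+12J_c^2)+O(\varrho^3),
\]
so its Hessian in $(J_c,J)$ is nondegenerate for small $\varrho$. Take the orbit $J=J_c=1$ with $\psi(0)=0$. Its period is $\tau_0=\pi/2+O(\varrho^2)$, and $K=1-\frac34\varrho\cos(2\pi\tau/\tau_0)+O_{C^2}(\varrho^2)$. Hence
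\[
\mathcal L(\tau')=\int_\R\frac{K(\tau+\tau')}{\cosh^2\tau}\,d\tau\qquad\text{satisfies}\qquad \mathcal L'(0)=0,\quad \mathcal L''(0)=\frac{48\pi\varrho}{\sinh2\pi}+O(\varrho^2).
\]
We fix a small absolute $\varrho$ and put $Q(t)=\varrho^2K(\tau_0t)$.

\medskip
The product of the saddle and this orbit is a symmetric hyperbolic periodic orbit of \eqref{K} at $\mu=0$. It persists, analytically in $\nu$, $\mu$ and the actions $\mathsf p=(J_c,J_0,J_+,J_-)$. At $\mu=0$ its unstable manifold meets $\{\zeta_\pm\in\R\}$ at $\zeta_+=0$, and it does so transversally in the energy level, since $\partial_{\re\zeta}\mathsf h(0,2)=2$. So there is a symmetric homoclinic orbit, also analytic in the parameters. We call its symmetric point the \emph{center}.

Up to an additive constant, the Melnikov potential of \eqref{K} is $-\beta\varrho^2\mathcal L/g$. Its critical point at $0$ is nondegenerate. By Melnikov's theorem \cite{Me}, for small $\mu>0$ the invariant manifolds meet at the center with an angle at least $c\mu$ within the energy level.

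\subsection{Approximate solutions with any itinerary}

In the ten dimensional space, the periodic orbit lifts to an invariant $4$-torus. We parameterize it as $\mathcal T(\vartheta,\mathsf p)$, so that $R$ acts by $\vartheta\mapsto-\vartheta$, the angles $\psi,\theta,\varphi_\pm$ vanish at $\vartheta=0$, and the flow in the time $t$ is
\[
\dot\vartheta=\Omega=\big(g\mu\hat\Omega_c,\ 1+\mu^2\hat\Omega_0,\ f_1+g\mu\hat\Omega_+,\ f_1+g\mu\hat\Omega_-\big).
\]
The vector $\hat\Omega$ is analytic up to $\mu=0$. At $\mu=0$ the components $\hat\Omega_c,\hat\Omega_\pm$ depend neither on $J_0$ nor on $\ell$, while $\hat\Omega_0-\gamma J_0$ is $O(\ell)$ and does not depend on $J_0$. Let $\mathsf p_0$ be given by the actions chosen above and by $\hat\Omega_0=0$. The two nondegeneracy properties above give $\det\partial_{\mathsf p}\hat\Omega(\mathsf p_0)\ne0$.

A lift of the homoclinic orbit which is asymptotic to $\mathcal T(\vartheta+t\Omega,\mathsf p)$ in the past is asymptotic to $\mathcal T(\vartheta+t\Omega+\Theta,\mathsf p)$ in the future. This is the scattering map of \cite{DLS}. By the symmetries, $\Theta$ does not depend on $\vartheta$. It is analytic in $(\mathsf p,\nu,\mu)$, with $\Theta_c=O(\mu)$ and $\Theta_0=O(\mu\ell/g)$. Given $\vartheta$, the center can be placed at any time at which $\vartheta_c+t\Omega_c+\Theta_c/2\in2\pi\Z$.

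Choose $M=\log^2\mu+O(1)$ with $M+b$ odd. Choose $T_e=2\pi M_0$, with $M_0$ an integer, such that $|g\mu T_e-M\tau_0|\le1$. We impose
\begin{equation}\label{close}
T_e\Omega+\Theta=2\pi(M,M_0,M_+,M_-),
\end{equation}
where $M_\pm$ are the integers nearest to $T_e\Omega_\pm/2\pi$ at $(\mathsf p,\nu)=(\mathsf p_0,4)$. Divide the second equation by $\mu^2T_e$ and the others by $g\mu T_e$. At $(\mathsf p_0,4)$ the resulting equations hold up to $O(1/M)$, and their derivative in $\mathsf p$ is $\partial_{\mathsf p}\hat\Omega+O(1/M)$. The implicit function theorem gives an analytic solution $\mathsf p(\nu)$, with $\mathsf p(4)=\mathsf p_0+O(1/M)$ and bounded derivative. From now on, $\la$ lies in the complex disc $D_0$ of radius $\mu^2$ around the point where $\nu=4$.

For $1\le i\le b$, take the homoclinic orbit with $\vartheta=0$ whose center is at the time $t_c$ given by
\[
t_c\Omega_c+\Theta_c/2=2\pi\Big(\frac{M-b-1}2+i\Big).
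\]
By \eqref{close}, it is $e^{-cM}$-close to $\mathcal T(0,\mathsf p)$ at $t=0$ and $t=T_e$. Note that $e^{-cM}$ is smaller than any power of $\mu$. Adding to $(\theta,\varphi_\pm,\zeta_\pm)$ an affine function of $t$ of this size, we get a loop based at $\mathcal T(0,\mathsf p)$. Reversal exchanges the loops $i$ and $b+1-i$.

Given an \emph{itinerary} $\omega\in\{1,\dots,b\}^\Z$, run the loop $\omega_k$ on $[kT_e,(k+1)T_e]$ for each $k$. Let $y_\omega(t,\la)$ be the image of this path by $\Psi$, and $u_\omega$ the corresponding function $u$. Then $\dot y_\omega-\FF(y_\omega)=O(\mu^r)$.

\begin{lem}\label{deriv}
For real $\la$, uniformly in $\omega$ and $t$, we have $\theta=t+O(\mu)$, $u_\omega=q+O(\mu)$ and
\[
\partial_\la u_\omega=d_0(t)\dot q+\sum_{k\in\Lambda}\big(d_k(t)\phi_ke^{ikx}+{\rm c.c.}\big)+O(\mu),\qquad |d_k|\le e^{C\ell},\quad\dot d_k=O(\mu).
\]
\end{lem}

\begin{proof}
Equation \eqref{close} gives $T_e(\Omega_0-1)=O(\mu)$, whence the first two claims. In slow time, the homoclinic orbit and its derivatives in the parameters converge exponentially to the motion on the torus. So the only possibly large term in the $\nu$-derivative of a loop is $t\,d\Omega/d\nu$. This term is bounded, because $T_e\,d\Omega/d\nu=-d\Theta/d\nu$.

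At $\mu=0$, the slow equations for the variables other than $\theta,J_0$ do not contain $\ell$. Hence, for small $\mu$, we have $|\partial_\nu z|\le C\mu$ and $|\partial_\nu\theta|\le C\mu\ell/g$ with $C$ absolute, and $\partial_\nu I=O(\mu^2)$. Moreover $|\partial_\la\nu|\le7/(g\mu)$ and $g\ge e^{-C\ell}$. The formula follows from Proposition \ref{NF}(i), with $d_0=\partial_\la\theta$ and $d_k=e^{-if_kt}\partial_\la z_k$. To bound $\dot d_k$, differentiate $\dot\theta-1$ and $\dot z_k-if_kz_k$ in $\la$; both have weight at least $2$.
\end{proof}

\begin{lem}\label{frame}
Along each loop there is a frame, bounded by $\mu^{-C}$ together with its inverse, in which the variational equation of $\NN$ is, up to $O(e^{-cM})$,
\begin{equation}\label{var}
\dot{\vartheta}'=\mathcal B\mathsf p',\qquad\dot{\mathsf p}'=0,\qquad\dot w_\pm=\pm\chi_\pm w_\pm .
\end{equation}
Here $\re\chi_\pm\ge c\mu$, the matrix $\mathcal B$ is the same for all loops, and $\|\mathcal B^{\pm1}\|\le\mu^{-C}$. The frames have one common value at $t=0$ and $t=T_e$. At these times, vectors fixed by $R$ have $\vartheta'=0$.
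\end{lem}

\begin{proof}
Let $\mathfrak z(t;\vartheta,\mathsf p)$ be the homoclinic orbit and put $\mathcal B=\partial_{\mathsf p}(\Omega+\Theta/T_e)$. The first eight vectors of the frame are $\partial_\vartheta\mathfrak z$ and $\partial_{\mathsf p}\mathfrak z-t\,\partial_\vartheta\mathfrak z\,\mathcal B$. At both ends they are $e^{-cM}$-close to $\partial_\vartheta\mathcal T$ and $\partial_{\mathsf p}\mathcal T$ at $(0,\mathsf p)$. The symplectic form is uniformly nondegenerate on their span.

Let $v_\pm$ be the solutions of the variational equation which decay exponentially as $t\to\mp\infty$ and have length one at the center. By their decay, they are symplectically orthogonal to the first eight vectors. By the estimate on the angle, their symplectic product is at least $c\mu$ in modulus.

On each side of the center there is a basis of solutions asymptotic to the Floquet solutions of the torus. Expand $v_+$ in this basis for $t>t_c$. The coefficients are bounded. The coefficient of the growing solution is at least $c\mu$ in modulus, because the other solutions are symplectically orthogonal to $v_-$. The same argument applies to $v_-$ for $t<t_c$.

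Consequently, at both ends $v_+$ is a multiple of the unstable Floquet vector and $v_-$ is a multiple of the stable one, up to a relative error $e^{-cM}$. Write the ratio of the final to the initial multiple as $e^{\pm\chi_\pm T_e}$, with $\chi_\pm$ complex. Then $\chi_\pm$ differs by at most $C|\log\mu|/T_e$ from the exponent of the torus, which is close to $2g\mu$. We complete the frame with $e^{\mp\chi_\pm(t-t_c)}v_\pm$.

All ten vectors are bounded by $\mu^{-C}$, and the symplectic products bound the determinant from below by $\mu^C$. A correction of size $e^{-cM}$ makes the end values equal. The last claim holds since $R$ reverses $\vartheta$, fixes $\mathsf p$ and preserves the hyperbolic plane.
\end{proof}

\section{The linearized equation}\label{sec:lin}

A \emph{system} is an operator $\HH=\JJ\partial_t+S(t,\la)$ on the complexification of $E_K$ or $E_K\ominus E_n$, where $S$ is a bounded, $2T$-periodic symmetric matrix with $S(-t)=RS(t)R$. The main example is the truncation $\HH_K$ of \eqref{hess} to $E_K$, along a symmetric periodic path.

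We write $\HH_\sym$ for the restriction of $\HH$ to symmetric $2T$-periodic functions, and $\HH(\sigma)=\HH+i\sigma\JJ$ for the Floquet operator on all $2T$-periodic functions. Inverses are measured in $L^2$. The \emph{exponents} are the $\sigma$, modulo $\pi/T$, for which $e^{2iT\sigma}$ is an eigenvalue of the monodromy. They are counted with algebraic multiplicity.

All objects are holomorphic in $\la$ on a disc with real center, and real for real $\la$. We halve the disc without comment when using Cauchy estimates.

In this section, one large number bounds the periods, the dimensions, $\|S\|$ and the inverse radius of the disc. The letter $P$ denotes an absolute power of this number, which may change from line to line. The number $\ep$ satisfies $P\ep^{1/500}\le1$ for each of the finitely many $P$ that occur.

\subsection{Monotonicity in the parameter}

\begin{lem}\label{positive}
There are $c_0\in(0,1)$ and $C_0$, depending on $\ell$ only, with the following property for small $\mu$. Suppose that a symmetric periodic path satisfies, for some $\omega$ and all $t$,
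\begin{equation}\label{near}
\|y-y_\omega\|_{H^1}+\|\partial_\la(y-y_\omega)\|_{H^1}\le\mu .
\end{equation}
Then, for all $K$, all real $\la,\sigma$ and all periodic $h$,
\[
\langle\partial_\la S\,h,h\rangle\ge4c_0\|h\|^2-C_0\|\Pi_2h\|^2-C_0\|\HH_K(\sigma)h\|^2 .
\]
\end{lem}

\begin{proof}
Put $v=\mathsf D^{-1/2}h_1$. At each time, the form $\partial_\la S$ dominates the form
\[
2\la\big\||D|^{\kappa/2}v\big\|^2+6\int u\,\partial_\la u\,|v|^2,
\]
which is bounded on $E$. We average it over a window $[t_0,t_0+L]$, with $L$ independent of $\mu$. By Lemma \ref{deriv}, up to $O(\mu)$ we may put $u=q$ and freeze the $d_k$. Absorbing constant phases in the $d_k$, we may also put $\la=\la_*$.

Suppose first that $v=\sum_{|j|\ge3}(\alpha_j\phi_j+\beta_j\bar\phi_j)e^{ijx}$. By Lemma \ref{lame}, the average of the first term is at least $\frac34\sum(|\alpha_j|^2+|\beta_j|^2)$. The second term gives a matrix with an absolutely bounded number of entries in each row. Up to conjugating some factors, these entries are sums of averages of
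\[
6d_0\,q\dot q\,\phi_j\phi_j\qquad\text{and}\qquad6d_k\,q\,\phi_k\phi_j\phi_{j'},\quad |j-j'|=|k|.
\]
We claim that they are uniformly as small as we wish if $\ell$, and then $L$, are large.

The entries are at most $e^{C\ell}/|j|$, so only finitely many matter. Each product is $e^{iFt}$ times a $2\pi$-periodic function, with $F$ as in Lemma \ref{nonres}. As $L\to\infty$, its average tends to zero uniformly in $t_0$ unless $F\in\Z$. In that case the limit is at most $e^{C\ell-|F|}$, by analyticity. This is small if $|F^+|\ge k_0$, for a large absolute $k_0$.

Now let $|F^+|<k_0$. For the products with three factors $\phi$ we have $\frac1{30}\le|F^-|\le\frac53$, the smallest value being $\frac13+\frac15-\frac12$. For $F=\pm2f_j$ we have $4/k_0\le|F^-|\le\frac23$. Since $n^->2$, Lemma \ref{nonres} gives $F\notin\Z$ in both cases. The remaining product $q\dot q|\phi_j|^2$ is odd and periodic, so its mean is zero. This proves the claim, and the averaged form is uniformly positive on such $v$.

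The propagator of the equation linearized at $q$ is uniformly bounded on $E_2^\perp$. By Duhamel's formula, on the window a general $e^{i\sigma t}h$ differs in $L^2$ from a solution of the above type by $O(\|\Pi_2h\|+\|\HH_K(\sigma)h\|+\mu\|h\|)$, with norms taken on the window. This gives the inequality on each window. It remains to average in $t_0$.
\end{proof}

For real $\la,\sigma$, we say that $\HH(\sigma)$ is \emph{$P$-monotone} if, for all periodic $h$,
\begin{equation}\label{mono}
\langle\partial_\la S\,h,h\rangle-c_0|\langle\JJ h,h\rangle|+P\|\HH(\sigma)h\|^2\ge P^{-1}\|h\|^2 .
\end{equation}
Up to a change of $P$, this holds whenever $\|\HH(\sigma)^{-1}\|\le P$. It is preserved by direct sums, by passing to a summand, and by perturbations of size $P\ep$. It is also preserved by $\HH\mapsto\CC^\top\HH\CC$, if $\CC(t,\la)$ is symplectic and bounded by $P$. Indeed, the additional term in the derivative is $2\re\langle\HH(\sigma)\CC h,\partial_\la\CC\,h\rangle$, which is absorbed by Young's inequality.

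\begin{lem}\label{select}
Let $\sigma(\la)$ be real analytic on an interval, with $|\sigma'|\le c_0$. If $\HH(\sigma(\la))$ is $P$-monotone on it, the set of $\la$ where $\|\HH(\sigma(\la))^{-1}\|>1/\rho$ has measure at most $P\rho$.
\end{lem}

\begin{proof}
We may assume $\rho\le1/(2P)$. The eigenvalues form analytic branches. Comparison with $\JJ\partial_t$ shows that at most $P$ branches meet $[-1,1]$. By \eqref{mono}, a branch has derivative at least $1/(2P)$ wherever its modulus is at most $1/(2P)$. So it crosses $[-\rho,\rho]$ at most once, in an interval of length at most $4P\rho$.
\end{proof}

\subsection{Splittings and barriers}

Write $\cA=\JJ S$, with $S$ as in \eqref{hess}, in blocks with respect to $E_n\oplus E_n^\perp$. A \emph{splitting of index $n$} is a Lipschitz $2T$-periodic family $X(t):E_n\to E_N\ominus E_n$, for some $N$, such that $X(-t)=RX(t)R$. Its \emph{defect} is
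\[
\sup_t\big\|\dot X-\cA_{21}-\cA_{22}X+X\cA_{11}+X\cA_{12}X\big\| .
\]
Extend $X$ by zero on $E_n^\perp$, and put $\mathsf X=X-\JJ^{-1}X^\top\JJ$ and $\CC=(1+\mathsf X)(1-\mathsf X^2)^{-1/2}$.

\begin{lem}\label{split}
Assume \eqref{near}, $n\ge2$, $\|X\|\le2\mu^{1/2}$, and that the defect is $O(\ep)$. Then $\CC$ is symplectic, and for $K\ge N$
\[
\CC^\top\HH_K\CC=\HH^\inn\oplus\HH^\out+O(\text{defect}).
\]
Here $\HH^\inn$ is a system on $E_n$ which does not depend on $K$, and $\HH^\out$ is a system on $E_K\ominus E_n$. The operator $\HH^\out(\sigma)$ is $P$-monotone for all real $\la,\sigma$.
\end{lem}

\begin{proof}
We have $\JJ^{-1}\mathsf X^\top\JJ=-\mathsf X$, so $\CC$ is symplectic. Since $\mathsf X^2$ is block diagonal, $\CC$ maps $E_n$ onto the graph of $X$. Therefore the $(2,1)$ block of the symmetric matrix $\CC^\top\JJ\dot\CC+\CC^\top S\CC=\JJ\CC^{-1}(\dot\CC-\cA\CC)$ is bounded by a multiple of the defect. By symmetry, so is the $(1,2)$ block. The diagonal blocks define the two systems.

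If $h$ has values in $E_K\ominus E_n$, then $\|\Pi_2\CC h\|=O(\mu^{1/2})\|h\|$. Lemma \ref{positive}, applied to $\CC h$, gives \eqref{mono}.
\end{proof}

The next lemma builds very accurate splittings which have few nonzero entries. We call them \emph{barriers}.

\begin{lem}\label{barrier}
Let $y$ be a symmetric $2T$-periodic path in $E_N$ satisfying \eqref{near}, with $T$ large. Let $K\ge T^{a+4}$ and $kN\le T^{1/4}$. Assume that, on the disc, $|\im\la|\le T^{-1}K^{-2}$ and
\begin{equation}\label{dioph}
\dist\big(\la T(j^\kappa\pm j'^\kappa),\pi\Z\big)\ge T^{-a}\qquad\text{for }K-2kN\le j'\le K<j\le K+2kN .
\end{equation}
Then there is a splitting of index $K$, with norm at most $1/T$ and defect at most $T^{-k}$, whose Fourier entries $X_{jj'}$ vanish for $|j-j'|>2kN$.
\end{lem}

\begin{proof}
Write $\cA=\cA^0+V$, where $\cA^0$ corresponds to $u=0$. For $j\neq0$, the Fourier blocks of $\cA^0$ are uniformly diagonalizable, with eigenvalues $\pm i\la|j|^\kappa$. The operator $V$ has bandwidth $2N$, and norm $O(1/K)$ on the modes $|j|\ge K/2$. Define $X=X_1+\dots+X_k$ by taking the periodic solutions of
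\[
\dot X_i-\cA^0X_i+X_i\cA^0=\begin{cases}V_{21},&i=1,\\ V_{22}X_{i-1}-X_{i-1}V_{11}-\sum_{i'+i''=i-1}X_{i'}V_{12}X_{i''},&i\ge2.\end{cases}
\]
By induction, $X_i$ has bandwidth $2iN$. Since its entries have $|j|>K\ge|j'|$, only the divisors \eqref{dioph} occur. So each equation has a unique solution, with a loss $O(T^{a+1})$ in the Hilbert--Schmidt norm. Uniqueness gives the symmetry. The recursion is majorized by that of the Catalan numbers, whence $\|X_i\|\le(CNT^{a+1}/K)^i\le T^{-2i}$. The defect consists of the terms of order greater than $k$ in $V$, and is at most $T^{-k}$.
\end{proof}

\subsection{Concatenation of systems}

Write $h=h^++h^-$, with $Rh^\pm=\pm h^\pm$. The operator $\HH_\sym$ corresponds to the boundary conditions $h^-(0)=h^-(T)=0$ on $[0,T]$. Suppose that $\|\HH_\sym^{-1}\|\le P$. Then the solutions of $\HH h=0$ define a matrix
\[
G:\big(h^-(0),h^-(T)\big)\mapsto\big(h^+(0),h^+(T)\big),\qquad\|G\|\le P .
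\]
Systems with almost the same $G$ are interchangeable.

\begin{lem}\label{transfer}
Let $\HH_w$ and $\HH_*$ be $2T$-periodic systems whose symmetric inverses are bounded by $P$, with $\|G_w-G_*\|\le\ep$. Let $T'=mT$, and let $\HH$ be a $2T'$-periodic system which agrees with some $\HH_w$ on each interval $[kT,(k+1)T]$. Regard $\HH_*$ as $2T'$-periodic, and let $|\im\sigma|\le1/T'$.
\begin{itemize}
\item[(i)] If $\|\HH_*(\sigma)^{-1}\|\le\Xi$, with $1\le\Xi\le\ep^{-1/2}$, then $\|\HH(\sigma)^{-1}\|\le P\Xi$. The same holds for the symmetric operators.
\item[(ii)] If $\HH_*(\sigma)$ is $P$-monotone, so is $\HH(\sigma)$.
\item[(iii)] If the hypothesis of (i) holds on the boundary of a finite union of discs, both systems have the same number of exponents in it.
\end{itemize}
\end{lem}

\begin{proof}
Multiplying by $e^{i\sigma t}$, we work with functions such that $h(t+2T')=e^{2iT'\sigma}h(t)$. Let $\xi=(\xi_k)$ be a sequence in $\ker(R+1)$ with the same quasi-periodicity. Let $\mathsf E\xi$ be the function which solves $\HH h=0$ on each interval and has $h^-(kT)=\xi_k$. Let $\mathsf H\xi$ be the sequence of jumps of $(\mathsf E\xi)^+$. The matrix $\mathsf H$ is square, because $\JJ$ exchanges the eigenspaces of $R$. Its entries are formed from the $G_w$, so $\|\mathsf H-\mathsf H_*\|\le P\ep$. Also $|\xi|/P\le\|\mathsf E\xi\|\le P|\xi|$.

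Given $h\in H^1$, put $\xi_k=h^-(kT)$. Solving the boundary problem on each interval gives
\[
\|h-\mathsf E\xi\|+|\mathsf H\xi|\le P\|\HH h\| .
\]
Conversely, given $\xi$, remove the jumps of $\mathsf E\xi$ by a piecewise affine function. This gives $h\in H^1$ with
\[
\|h-\mathsf E\xi\|+\|\HH h\|\le P|\mathsf H\xi| .
\]
Thus lower bounds for $\HH$ and for $\mathsf H$ are equivalent up to a factor $P$, which proves (i). In the symmetric case one uses $[0,T']$ and $\xi_0=\xi_m=0$.

The same two inequalities show that \eqref{mono} is equivalent to
\[
\langle\partial_\la S\,\mathsf E\xi,\mathsf E\xi\rangle-c_0|\langle\JJ\mathsf E\xi,\mathsf E\xi\rangle|+P|\mathsf H\xi|^2\ge P^{-1}|\xi|^2 .
\]
Put $h=\mathsf E\xi$. On each interval $\langle\JJ h,h\rangle_E$ is constant. Moreover $\HH\partial_\la h=-\partial_\la S\,h$, so integration by parts gives $\int\langle\partial_\la S\,h,h\rangle_E\,dt=-[\langle\JJ\partial_\la h^+,h^-\rangle_E]$, evaluated between the endpoints. Both forms are therefore determined by the $G_w$ and $\partial_\la G_w$. This proves (ii).

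For (iii), consider the map which sends a piecewise solution to all its jumps. If piecewise solutions are parameterized by initial values, its determinant is the characteristic polynomial of the monodromy at $e^{2iT'\sigma}$. If they are parameterized by the end values of $h^-$, it is $\det\mathsf H$. Both statements hold up to nonvanishing factors. Now apply the argument principle to the matrices $\mathsf H_*+\tau(\mathsf H-\mathsf H_*)$, $0\le\tau\le1$, which are invertible on the boundary.
\end{proof}

\section{The iterative scheme}\label{sec:step}

Put $T_0=\lceil T_e\rceil T_e$, so that $\mu^{-2}\le T_0\le\mu^{-3}$. A \emph{level} is a quadruple $(T,\ep,n,N)$ such that
\[
T\in T_e\Z,\qquad T\ge T_0,\qquad 2\le n\le N\le T^{1/30},\qquad B\log T\le\log(1/\ep)\le T^{1/30}.
\]

\begin{defi}
A \emph{good orbit} of this level consists of a disc $D\subset D_0$ with real center and radius $T^{-a}$, an itinerary $\omega$, a path $y(t,\la)\in E_N$, and a splitting $X$ of index $n$ with values in $E_N$. The paths $y$ and $y_\omega$ are Lipschitz, symmetric and $2T$-periodic, and the following holds for $\la\in D$.
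\begin{itemize}
\item[(G1)] $\|\dot y-\FF(y)\|\le\ep^{3A}$, and \eqref{near} holds with right hand side $\mu-1/T$.
\item[(G2)] $\|X\|\le\mu^{1/2}$, and the defect is at most $\ep$.
\item[(G3)] $\|(\HH^\inn_\sym)^{-1}\|\le T^a$.
\item[(G4)] There is a set $U\subset\mathbb C/\frac\pi T\Z$, independent of $\la$, which is a union of at most $8$ open discs with real centers and radii at most $1/T$. On $\partial U$ one has $\|\HH^\inn(\sigma)^{-1}\|\le T^a$. For real $\la$ and real $\sigma\notin U$, the operator $\HH^\inn(\sigma)$ is $T^a$-monotone.
\item[(G5)] $\HH^\inn$ has at most $8$ exponents in $U$. They are at Hausdorff distance at most $\ep$ from a set $Z(\la)=\{\sigma_i(\la)\}$ given by at most $8$ holomorphic functions with $|\sigma_i'|\le c_0-1/T$.
\end{itemize}
The sets $U$ and $Z$ may be empty.
\end{defi}

Suppose that some paths $y_w$ have the same value at $t=0$ and the same value at $t=T$. Then any sequence $(w_k)_{k\in\Z}$ defines a \emph{chain}, equal to $y_{w_k}$ on $[kT,(k+1)T]$. Itineraries and splittings are concatenated in the same way. A word $(w_0,\dots,w_{m-1})$, extended by $w_{-1-k}=w_k=w_{k+2m}$, defines a symmetric $2mT$-periodic chain.

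\begin{prop}\label{step}
Let $\WW$ be a finite family of good orbits of level $(T,\ep,n,N)$. There are a subfamily $\WW^*$ with $\#\WW^*\ge e^{-T^{1/4}}\#\WW$, a disc $D^*$ contained in all its discs, an integer $m\in[T^{A-1},2T^{A-1}]$, and a level $(T',\ep',n',N')$ with $T'=mT$ and $\ep'=\ep^{2A}$, such that:
\begin{itemize}
\item[(i)] After changes of size at most $\ep^{8A^2}$ on $D^*$, the paths of $\WW^*$ have common values at $t=0$ and at $t=T$.
\item[(ii)] For every word in $(\WW^*)^m$ there is a good orbit of the new level, with disc contained in $D^*$, which has the itinerary of the chain of this word and is $\ep'$-close to it.
\end{itemize}
\end{prop}

The rest of the section proves this proposition. The letter $P$ now denotes quantities bounded by $T^{CA}$, with $C$ absolute and in particular independent of $a$. Since $A=100(a+4)$, all bounds attached to the old level are of this form. The condition $P\ep^{1/500}\le1$ holds because $B$ is large in terms of $A$.

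\subsection{The pigeonhole argument}

Keeping a proportion at least $T^{-a}$ of the orbits, we may assume that their discs contain a common disc of radius $T^{-a}/2$. Put
\[
K_i=16^i\lceil T^{a+4}\rceil\quad(1\le i\le4A),\qquad n'=K_1,\quad N'=2K_{4A},\quad K=3N',\quad k_*=\lceil9A^2\log(1/\ep)\rceil .
\]
Consider \eqref{dioph} for all the $K_i$, with $k=k_*$ and with $2T^{-a}$ in place of $T^{-a}$. These are at most $T^{1/4}$ conditions, and each excludes a proportion $O(1/T)$ of the real diameter of the disc. So they all hold at some real point. On the disc of radius $T^{-3a-10}$ around such a point, Lemma \ref{barrier} gives barriers $X_w^{(i)}$ of index $K_i$, for every orbit $w$.

To each $w$ we attach the matrix $G_w$ of its inner system and the values of $y_w$, $X_w$, $X_w^{(i)}$ at $t=0$ and $t=T$. These are $O(k_*^2N^2)$ holomorphic functions of $\la$, bounded by $P$. To determine one of them up to $\ep^{10A^2}$ on the half disc $D^*$, it suffices to give $O(\log(1/\ep))$ rescaled Taylor coefficients with $O(\log(1/\ep))$ digits each. The logarithm of the number of possibilities is therefore
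\[
O\big(N^2\log^4(1/\ep)\big)=O(T^{1/5}).
\]
Let $\WW^*$ be the largest class, and fix an element $*$ in it. On $[0,T]$, add to $y_w,X_w,X_w^{(i)}$ the affine functions of $t$ which make their end values equal to those of $*$, and extend by symmetry. This proves (i).

After this change, the error in the equation is at most $2\ep^{3A}$. The defect of $X_w$ is at most $2\ep$, the defects of the barriers are at most $\ep^{8A^2}$, and $\|G_w-G_*\|\le\ep$. Condition \eqref{near} still holds, and so does (G3) up to a factor $2$.

\subsection{Choice of the period and of the parameter}

Let $\HH_*$ be the inner system of $*$, with period $2T$. Multiply $\HH_*(\sigma)^{-1}$ by $\prod(e^{2iT\sigma}-e^{2iT\hat\sigma})$, where $\hat\sigma$ runs over the exponents in $U$. This removes the poles, and the norm of the product is $\pi/T$-periodic. The maximum principle gives
\begin{equation}\label{res}
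\|\HH_*(\sigma)^{-1}\|\le P\dist(\sigma,Z(\la))^{-8}\qquad\text{if }\sigma\in U,\ \dist(\sigma,Z(\la))\ge2\ep .
\end{equation}
Put $x_i=\re\sigma_i$. By (G4), the exponents are at distance at least $T^{-a}$ from $\partial U$. As $U$ is a union of discs with real centers, it contains the disc of radius $T^{-a}/2$ around each $x_i$.

At the center of $D^*$, consider the numbers $x_i$ and $x_i-x_j$; there are at most $72$ of them. For a prime $m\in[T^{A-1},2T^{A-1}]$, consider the points $\pi k/(mT)$, $0<k<m$, modulo $\pi/T$. Points coming from different primes are more than $2T^{-2A}$ apart. So for some prime $m$ they are all at distance at least $T^{-2A}$ from the $72$ numbers. Fix this $m$, put $T'=mT$, and restrict $\la$ to the concentric disc of radius $T'^{-3}$. For real $\la$, the points
\begin{equation}\label{points}
\sigma=\pi k/T',\qquad\sigma=x_i(\la)+\pi k/T',\qquad0<k<m,
\end{equation}
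are at distance at least $T'^{-2}/2$ from $Z(\la)$. At these points $\HH_*(\sigma)$ is $P$-monotone, by (G4) outside $U$ and by \eqref{res} inside $U$.

Now fix a word in $(\WW^*)^m$. Let $y$ be its chain, and let $\HH^\inn,\HH^\out$ be the systems obtained from $\HH_K$ and the concatenation of the $X_w$. Apply Lemma \ref{select} to $\HH_*$ at the points \eqref{points}, to $\HH^\out(0)$, and to the $\HH^\out(x_i(\la))$. These are $O(m)$ operators. We get a real $\la'$, in the middle half of the interval, at which all their inverses are bounded by $P$.

Take $\rho=1/P$ so small that $\rho\le T'^{-4}$ and that these bounds persist when $\sigma$ and $\la$ move by $2\rho$. Choose $\rho'\in[\rho,2\rho]$ such that the circles of radius $\rho'$ around the $x_i(\la')$ are at distance at least $\rho/200$ from $Z(\la')$. Let $U'$ be the union of the discs they bound, taken modulo $\pi/T'$. Let $D'$ be the disc of radius $\rho/1000$ around $\la'$.

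We say that a $2T'$-periodic system has \emph{property $(\star)$} if the following holds on $D'$, with distances taken modulo $\pi/T'$:
\begin{itemize}
\item[(a)] its symmetric inverse is bounded by $P$;
\item[(b)] its inverse at $\sigma\in\overline{U'}$ is bounded by $P\dist(\sigma,Z(\la))^{-8}$ when this distance is at least $\ep^{1/20}$, and it has at most $8$ exponents in $U'$;
\item[(c)] it is $P$-monotone for real $\la$ and real $\sigma\notin U'$.
\end{itemize}
By the choice of $\rho'$, (b) bounds the inverse by $P$ on $\partial U'$. Property $(\star)$ passes to direct summands and is preserved by the conjugations of Lemma \ref{split}. It is also preserved by perturbations of size $P\ep$, because no exponent can cross $\partial U'$ along a linear homotopy.

\begin{lem}\label{star}
The system $\HH_K$ of the chain has property $(\star)$.
\end{lem}

\begin{proof}
On $2T'$-periodic functions, $\HH_*(\sigma)$ is the orthogonal sum of the operators $\HH_*(\sigma+\pi k/T')$, $0\le k<m$, on $2T$-periodic functions. The forms in \eqref{mono} split accordingly.

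In (a) and (b), the terms $k\ne0$ are controlled by the choice of $\la'$. The component $k=0$ of a symmetric function is symmetric, so (a) follows from (G3). The discs defining $U'$ lie in $U$, so (b) follows from \eqref{res} and (G5). If $\sigma\notin U'$ is real, each $\sigma+\pi k/T'$ is at distance at least $\rho/2$ from $Z(\la)$. Then (G4) and \eqref{res} give (c).

Thus $\HH_*$ has property $(\star)$, and by Lemma \ref{transfer} so does $\HH^\inn$. The system $\HH^\out$ is monotone for all real $\sigma$, and its inverse is bounded by $P$ at $0$ and on $\overline{U'}$. Lemma \ref{split} concludes the proof.
\end{proof}

\subsection{Correction of the chain}

We look for a symmetric $2T'$-periodic $h$ such that $y+h$ solves the equation truncated to $E_K$. This means
\begin{equation}\label{newton}
\HH_Kh=-\JJ(\dot y-\FF(y))-\Pi_K\mathcal Q(h),\qquad\mathcal Q(h)=\big(\mathsf D^{-1/2}(3uv^2+v^3),0\big),\quad v=\mathsf D^{-1/2}h_1 .
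\end{equation}
By Lemma \ref{star} and the equation itself, the symmetric inverse of $\HH_K$ is bounded by $P$ from $L^\infty_t$ to $W^{1,\infty}_t$. The contraction principle gives a solution, holomorphic in $\la$, with $\|h\|_{W^{1,\infty}}\le P\ep^{3A}$.

The barriers show that $h$ decays in frequency. Put $e_i=\|\Pi_{2K_i}^\perp h\|_{W^{1,\infty}}$. Let $\CC_i$ be the conjugation defined by the concatenated barriers of index $K_i$. It is the identity outside the modes $K_i/2<|j|<2K_i$, and it makes $\HH_K$ block diagonal up to $O(\ep^{8A^2})$. In particular, the outer block has symmetric inverse bounded by $P$. If $\mathsf f$ is the right hand side of \eqref{newton}, we obtain
\[
e_i\le P\|\Pi^\perp_{K_i/2}\mathsf f\|_{L^\infty}+P\ep^{8A^2}.
\]
For $i\ge2$, both $\dot y-\FF(y)$ and $\mathcal Q(\Pi_{2K_{i-1}}h)$ have degree at most $6K_{i-1}<K_i/2$. Hence
\[
e_i\le P\ep^{3A}e_{i-1}+P\ep^{8A^2}.
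\]
Since $P\ep^{3A}\le\ep^{2A}$, this gives $e_{4A}\le P\ep^{8A^2}$.

The new path is $y'=y+\Pi_{N'}h$. As $\FF(y')\in E_K$, its error in the full equation is at most $Pe_{4A}\le\ep^{6A^2}=\ep'^{3A}$. The changes made to the paths, and their $\la$-derivatives, are much smaller than $1/T-1/T'$ in $H^1$. This proves (G1).

The new splitting is the concatenated barrier of index $n'=K_1$. Its defect along $y'$ is at most $P\ep^{3A}\le\ep'$, which proves (G2). Property $(\star)$ passes from $\HH_K$ along $y$ to $\HH_K$ along $y'$, and then to the new inner system. This proves (G3) and (G4), with the set $U'$ and with bounds $P$.

\subsection{The new exponents}

It remains to prove (G5). By $(\star)$, the new exponents $\hat\sigma$ in $U'$ are within $\ep^{1/20}$ of $Z(\la)$. The polynomial $\prod(\mathsf w-e^{2iT'\hat\sigma})$ has degree at most $8$, and its coefficients are bounded holomorphic functions of $\la$. Replace them by their Taylor polynomials of degree $\lfloor T'\rfloor$. On the half disc, this moves the set of roots by at most $e^{-cT'}\ll\ep'$.

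The discriminant of the square-free part of the new polynomial has $O(T')$ zeros in $\la$. So there is a closed disc, with real center and radius $1/P$, near which all the roots are holomorphic. Write them as $e^{2iT'\tilde\sigma_j(\la)}$, and let $Z'=\{\tilde\sigma_j\}$.

Fix $j$. At each point of the boundary circle, $\tilde\sigma_j$ is within $2\ep^{1/20}$ of some $\sigma_i$, modulo $\pi/T'$. One index $i$ works on at least one eighth of the circle. For this $i$, the function $e^{2iT'\tilde\sigma_j}-e^{2iT'\sigma_i}$ is bounded on the disc, since $\sigma_i$ varies by less than $1/T'$. By the two constants theorem, it is at most $P\ep^{1/480}$ on the half disc. Cauchy's estimate then gives
\[
|\tilde\sigma_j'|\le c_0-1/T+P\ep^{1/480}\le c_0-1/T' .
\]

All the bounds obtained for the new orbit, including the inverse radius of its disc, are at most $T'^C$, with $C$ independent of $a$. We take $a\ge C$ and shrink the disc to radius $T'^{-a}$. Finally $N'=O(T^{a+4})\le T'^{1/30}$, and
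\begin{equation}\label{growth}
\frac{\log(1/\ep')}{\log T'}\ge\frac32\,\frac{\log(1/\ep)}{\log T},\qquad\log(1/\ep')\le2AT^{1/30}\le T'^{1/30}.
\end{equation}
So $(T',\ep',n',N')$ is a level, and Proposition \ref{step} is proved.\qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The first level}

Every word of length $T_0/T_e$ in $\{1,\dots,b\}$ extends by reversal to an itinerary $\omega$ for which $y_\omega$ is symmetric and $2T_0$-periodic. We claim that $y_\omega$ is a good orbit of level $(T_0,T_0^{-B},2,N_0)$.

Condition (G1) holds because $r=10AB$. Let $X(t)$ be the map whose graph over $E_2$ is the range of $Y=D\Psi$ along the path. By Proposition \ref{NF}(i), $X=O(\mu)$. Differentiating the identity in Proposition \ref{NF}(ii) gives
\[
\dot Y=\cA Y-Y\,DX_\NN+O(\mu^{r-C}).
\]
This proves (G2). Together with Lemma \ref{frame}, it also shows that the equation $\HH^\inn h=0$ is conjugate to \eqref{var} up to $O(\mu^{r-C})$. The conjugation is periodic, and it is bounded by $\mu^{-C}$ together with its inverse.

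Since $\re\chi_\pm\ge c\mu\gg1/T_0$, the last two equations of \eqref{var} are invertible for all $|\im\sigma|\le1/T_0$, with bound $T_0^C$. A symmetric function has $\vartheta'(0)=\vartheta'(T_0)=0$. As $\mathcal B$ is invertible, these conditions bound $(\vartheta',\mathsf p')$ by $T_0^C$ times the inhomogeneous term. This proves (G3).

The Floquet inverse of the first two equations is bounded by $T_0^C\dist(\sigma,\frac\pi{T_0}\Z)^{-2}$, and their only exponent is $0$, with multiplicity $8$. So (G4) and (G5) hold with $U=\{|\sigma|<1/T_0\}$ and $Z=\{0\}$. The powers of $T_0$ used here are absolute, and we take $a$ larger than them too.

\subsection{End of the proof}

Iterating Proposition \ref{step}, we get levels $(T_j,\ep_j,n_j,N_j)$, families $\WW_j^*\subset\WW_j$ with distinct itineraries, and nested discs which shrink to a real point $\la$. We fix this $\la$ and put $\delta=1/\la$.

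Let $\Sigma_j$ be the set of all shifts of itineraries of chains made from $\WW_j^*$. These are closed, shift invariant, decreasing sets. Let $\Sigma$ be their intersection. The entropy of a decreasing intersection of subshifts is the limit of the entropies. Since $\#\WW_{j+1}=(\#\WW_j^*)^{T_{j+1}/T_j}$, we get
\[
h_{\rm top}(\Sigma)\ge\lim_{j\to\infty}\frac{T_e}{T_j}\log\#\WW_j^*\ge\log b-T_e\sum_{j\ge0}T_j^{-3/4}\ge\log b-\mu^{1/3}.
\]

Step $j$ changes the paths by $O(N_{j+1}^{s'}\ep_j^{2A})$ in $H^{s'}$. By \eqref{growth}, these quantities are summable for every $s'$. For $s'=s+1$ their sum is at most $\mu^2$, since $B$ is large. Therefore, for each $\omega\in\Sigma$ and each $j$, there is a path defined on $\R$ which solves the equation up to $2\ep_j^{3A}$ and satisfies
\begin{equation}\label{final}
\sup_t\|y-y_\omega\|_{H^{s+1}}\le\mu^2,\qquad\sup_t\|y-y_\omega\|_{H^{s'}}\le C_{s'}\quad\text{for all }s'.
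\end{equation}
The constants $C_{s'}$ do not depend on $j$ or $\omega$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty(\T)$, locally uniformly in $t$. The limit is an exact solution of \eqref{eq} which satisfies \eqref{final}.

Let $\mathcal X$ be the set of initial data of all solutions which satisfy \eqref{final} for some $\omega\in\Sigma$. The same compactness argument shows that the set of pairs $(y(0),\omega)$ is compact. Two different loops are at distance at least $c\mu$ at some time, since their centers are about a nonzero multiple of $\tau_0$ apart in slow time. So $y(0)$ determines $\omega$, and the map $y(0)\mapsto\omega$ is continuous and onto $\Sigma$. Translation of time by $T_e$ shifts $\omega$. After the rescaling of Section \ref{sec:NF}, this proves (i), with $\mathtt T=T_e/(M\delta)$.

For (ii), put $a_n(t)=\mu^{-1}e^{-if_n\delta t}z_n(\delta t)$, where $z$ is taken along $y_\omega$. The expansion follows from Proposition \ref{NF}(i), Lemma \ref{deriv} and \eqref{final}. It gives the smallness of the solution when $\ell$ is large. We have $|a_{\pm2}|=|\zeta_\pm|$ and $|a_{\mp1}|^2-2|a_{\pm2}|^2=J_\pm$. As $\mu\to0$, the parameters $(\mathsf p,\nu)$ tend to $(\mathsf p_0,4)$, and \eqref{close} gives $T_e\Omega_c=2\pi M+O(\mu)$. Hence $|a_{-2}|^2$ and $|a_2|^2$ approach the stated profiles, uniformly on each loop. This proves Theorem \ref{main}.\qed

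\begin{proof}[Proof of Corollary \ref{free}]
The argument is standard. Call a set of indices free if $\Sigma$ takes all possible values on it. By \cite{KM}, a subset of $\{1,\dots,b\}^n$ with more than $\sum_{i<k}\binom ni(b-1)^{n-i}$ elements takes all values on some $k$ coordinates. For $k=\lceil n/(2b)\rceil$, this sum is at most $b^ne^{-n/(2b^2)}$, by Hoeffding's inequality. Since $\Sigma$ has at least $b^ne^{-n\mu^{1/3}}$ words of length $n$, every interval contains a free set of relative size at least $1/(2b)$.

The indicator functions of the free sets form a closed shift invariant subset of $\{0,1\}^\Z$. By averaging, it carries an invariant measure for which the symbol $1$ has probability at least $1/(2b)$. The ergodic theorem then provides $\mathcal I$.
\end{proof}

\appendix

\section{The Lam\'e equation: Proof of Lemma \ref{lame}}\label{app}

We use Hermite's classical method \cite[Chapter 23]{WW}. Up to sign, $q=k\,{\rm cn}(kt,1/\sqrt2)$ for a suitable $k>0$. Thus $q(t+\pi)=q(t+i\pi)=-q(t)$, and $q$ has simple poles at $i\pi/2+\pi\Z+i\pi\Z$.

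Put $w=q^2$ and $\mathsf e=\frac12\dot q^2+\frac14q^4$, so that $\ddot w=4\mathsf e-3w^2$. A direct computation shows that
\[
W=1-\frac{3w}{2\xi^2}+\frac{9(w^2-4\mathsf e)}{4\xi^4}\qquad\text{solves}\qquad\dddot W+4(\xi^2+3w)\dot W+6\dot wW=0 .
\]
Hence $\Gamma^2=\frac12W\ddot W-\frac14\dot W^2+(\xi^2+3w)W^2$ is constant. Evaluating it at a zero of $q$ gives $\Gamma=\xi+O(\xi^{-3})$. The functions
\[
\phi^\pm=\Big(\frac W{2\Gamma}\Big)^{1/2}\exp\Big(\pm i\Gamma\int_0^t\frac{dt'}W\Big)
\]
solve the Lam\'e equation. Take $\phi=\phi^+$, and let $f$ be the mean of $\Gamma/W$. This proves (i), with $\mathsf c$ equal to the mean of $3w/2$.

We turn to (ii). The reality of $g$ and the upper bound follow from (i). Put $\varsigma=t-i\pi/2$. Near the pole, $q$ is $\pm i\sqrt2\,\varsigma^{-1}$ times a power series in $\varsigma^4$ with constant term $1$. The indicial exponents of the Lam\'e equation are $-2$ and $3$. Its coefficient is even in $\varsigma$, so no logarithms occur and all solutions are meromorphic.

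Let $\alpha^\pm$ be the coefficient of $\varsigma^{-2}$ in $\phi^\pm$. Gronwall's inequality on a fixed contour around the pole gives $|\alpha^\pm|\le e^{C\xi}$. From $\phi^+\phi^-=W/(2\Gamma)$ we get $\alpha^+\alpha^-=9/(2\Gamma\xi^4)$. Hence $|\alpha^+|\ge e^{-C\xi}$. The Frobenius recursion gives
\[
\phi=\frac{\alpha^+}{\varsigma^2}\Big(1+\frac{\xi^2}6\varsigma^2+\Big(\frac{\xi^4}{24}+O(1)\Big)\varsigma^4+\alpha_5\varsigma^5-\Big(\frac{\xi^6}{144}+O(\xi^2)\Big)\varsigma^6+\cdots\Big).
\]
There is no term linear in $\varsigma$, so $\alpha_5$ does not contribute to the residue of $q\phi_1^2\phi_2$. This residue equals
\[
\pm i\sqrt2\,(\alpha_1^+)^2\alpha_2^+\la^6\Big(\frac{4^\kappa}{54}+\frac{16^\kappa}{72}-\frac{64^\kappa}{144}+O(\la^{-4})\Big).
\]
The constant in the parenthesis is $-4/27$ for $\kappa=1$ and $-664/27$ for $\kappa=2$. So at $\la_*$ the residue has modulus at least $e^{-C\ell}$.

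Since $2f_1+f_2=\ell$ is odd, the function $q\phi_1^2\phi_2$ is $\pi$-periodic. Its logarithmic derivative is $i\pi$-periodic, because $\dot\phi/\phi=(\dot W/2+i\Gamma)/W$. So translation by $i\pi$ multiplies it by a constant $\mathsf z$, and $|\mathsf z|\le e^{C\ell}$ by Gronwall's inequality. Integration around the rectangle with vertices $\pm\pi/2$ and $\pm\pi/2+i\pi$ gives
\[
(1-\mathsf z)\,\frac{\pi g}6=2\pi i\operatorname{Res}_{t=i\pi/2}\,(q\phi_1^2\phi_2).
\]
Therefore $|g|\ge e^{-C\ell}$.\qed

\end{document}
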